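\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\dv{\mathop{\rm div}}
\def\pf{\noindent{\bf Proof:} }
\def\epf{\ $\Box$\vspace{2mm}}

\begin{document}

\title{Gaussian Bounds for Parabolic Equations with Measurable Coefficients and Infinite-Dimensional Fractional Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the equation $du=\dv(a\nabla u)\,dt+\sum_{k}(\sigma^k\cdot\nabla u+\nu^ku)\circ d\beta^k_t$, where the $\beta^k$ are independent fractional Brownian motions of index $H>1/2$. The matrix $a$ is only bounded, measurable and elliptic, and may depend on the noise in any way. The fields $\sigma^k$ are divergence free, but have no smoothness in $t$ or $x$. We prove that the equation is well posed path by path and is the limit of its Wong--Zakai approximations. Its fundamental solution has two-sided Gaussian bounds, and its solutions are H\"older continuous with a non-random exponent. These results come from a deterministic theorem, which extends the theory of Nash and Aronson to a scale-critical class of divergence free drifts that may be distributions in time.
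\end{abstract}

\section{Introduction}

Parabolic equations in which the noise multiplies the gradient of the solution describe a quantity that diffuses while it is carried by a random velocity field. If this field is white in time, the It\^o calculus gives an existence theory in which the coefficients need only be bounded and measurable \cite{KR}, and a detailed $L_p$-theory is also available \cite{K99}. Velocity fields with memory are now being used in fluid models (e.g. \cite{BCL}, \cite{LT}), and one would like to have a theory of comparable generality for them.

Let $(\beta^k)_{k\ge1}$ be independent fractional Brownian motions (fBm's) of index $H\in(1/2,1)$, i.e. centered Gaussian processes with $\beta^k_0=0$ and $E|\beta^k_t-\beta^k_s|^2=|t-s|^{2H}$. Balan \cite{Balan} developed an $L_p$-theory for the heat equation with the additive noise $\sum_kg^k\delta\beta^k$, understood in the Skorohod sense. This interpretation is poorly suited to gradient noise. For instance, the solution of $du=u_{xx}dt+u_x\delta\beta_t$ has the Fourier transform $\hat u_0(\xi)\exp(-t\xi^2+i\xi\beta_t+t^{2H}\xi^2/2)$, and in general it ceases to exist once $t^{2H-1}>2$. We therefore use the Stratonovich interpretation, in which the solution is to be the limit of the solutions driven by piecewise linear approximations of the noise.

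The subject of this article is the equation
\begin{equation}\label{spde}
du=\dv(a\nabla u)\,dt+\sum_{k=1}^\infty(\sigma^k\cdot\nabla u+\nu^ku)\circ d\beta_t^k,\qquad t\in[0,T],\ x\in\bR^d,
\end{equation}
where $\dv\sigma^k=0$, and $a=a(t,x)$ is a measurable matrix, not necessarily symmetric, such that for some $\kappa\in(0,1]$,
\begin{equation}\label{ell}
a\xi\cdot\xi\ge\kappa|\xi|^2,\qquad|a\xi|\le\kappa^{-1}|\xi|,\qquad\xi\in\bR^d.
\end{equation}
We take $\sigma=(\sigma^k)_k$ and $\nu=(\nu^k)_k$ in $L_p((0,T);H_p^{-m}(l_2))$, where $m\ge0$ and $m+(d+2)/p<2H-1$. Thus, for every $H>1/2$, the fields may be arbitrary bounded measurable functions with compact support, and they may even be distributions in $x$. Our main result (Theorem \ref{main}) states that, outside one null set which does not depend on $a$, equation (\ref{spde}) has a unique solution for every initial condition in $L_2$. The solution is H\"older continuous, and it is given by a kernel $\Gamma$ which satisfies
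\begin{equation}\label{gauss}
\frac{1}{N(t-s)^{d/2}}\,e^{-N\frac{|x-y|^2}{t-s}}\le\Gamma(t,x;s,y)\le\frac{N}{(t-s)^{d/2}}\,e^{-\frac{|x-y|^2}{N(t-s)}}.
\end{equation}
Moreover, the Wong--Zakai approximations converge to it. The restriction $H>1/2$ is necessary for (\ref{gauss}). The condition on the divergence cannot simply be dropped, as Section 6 shows.

The earlier results on (\ref{spde}) that we know require some regularity of the coefficients. The variational theory of rough equations (\cite{HH}, \cite{HN}) allows a measurable $a$, and also rougher signals, but the fields must have bounded derivatives. The mild theory (\cite{MN}, \cite{GLT}) relies on an analytic semigroup and on the H\"older continuity in time of the integrand. The variational solutions of \cite{NV} concern trace-class noise which does not involve the gradient. For Brownian noise and measurable $a$, H\"older continuity is proved in \cite{ASV} by means of a stochastic flow, for fields of class $C^{3+\varepsilon}$ (see also \cite{DG}). Under our assumptions, no flow is available.

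We deduce the main result from a theorem on the deterministic equation
\begin{equation}\label{pde}
\partial_tu=\dv(a\nabla u)+b\cdot\nabla u+Vu,\qquad\dv b=0,
\end{equation}
in which $b$ and $V$ belong to a parabolic version of the space $bmo^{-1}$ (Theorem \ref{det}). For $b=0$, $V=0$, the H\"older estimate and the bounds (\ref{gauss}) are due to Nash \cite{Nash} and Aronson \cite{Ar}. Osada \cite{Os} extended (\ref{gauss}) to drifts which are divergences of bounded skew-symmetric matrices. For the critical class $L_\infty(BMO^{-1})$, H\"older continuity and the Harnack inequality were obtained in \cite{FV} and \cite{SSSZ}, and (\ref{gauss}) in \cite{QX}. In all these works $b$ is a function of $t$, which rules out the derivative of a fBm. On bounded time intervals, our class contains $L_\infty(BMO^{-1})$. It has the same critical scaling, and it allows the drift to have order $-1/2$ in time.

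Two tools are at the basis of the proof. The first is the inequality
$$|\langle b,v\nabla u\rangle|\le N\|b\|_*\big(\|\nabla u\|\,\|v\|_{\cE}+\|u\|_{\cE}\|\nabla v\|\big),$$
where the norm of $\cE$ controls one derivative in $x$ and half a derivative in $t$. It is a parabolic counterpart of the form bounds of Maz'ya and Verbitsky \cite{MV}. We combine it with Kaplan's device \cite{Kap} of testing the equation with the Hilbert transform of the solution, and with Davies' exponential weights \cite{Dav} (see \cite{AE} for this combination in the case of coefficients which are functions). The half derivative is nonlocal in time, and this obstructs the truncations used in the iterations of De Giorgi and Moser. The second tool replaces these iterations. We show that a weighted $L_2$-bound for the resolvent forces a diffusive estimate for exit times, from every starting point. A solution of the adjoint equation can then serve as the weight in Nash's logarithmic estimate, from which the drift disappears.

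The plan of the article is the following. Section 2 introduces the space of drifts and proves the inequality above. In Section 3, we obtain (\ref{gauss}) for smooth coefficients, with constants which do not depend on the smoothness. Section 4 treats (\ref{pde}) in general, and Section 5 contains the main result. In Section 6, we examine fields with non-zero divergence. Two facts from harmonic analysis are proved in the appendix.

\section{The Space of Drifts}

In this section, we define the class of distributions $b$ and $V$ which are allowed in (\ref{pde}), and we give a meaning to the products $b\cdot\nabla u$ and $Vu$.

The operators $\nabla$ and $\dv$ act in $x$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L_2(\bR^{1+d})$, and $L_2=L_2(\bR^d)$. The letter $N$ stands for positive constants which may change from line to line.

For a frequency $(\tau,\xi)\in\bR^{1+d}$, let $\varrho(\tau,\xi)=(\tau^2+|\xi|^4)^{1/4}$; this function is subadditive. Fix a smooth function $\vartheta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $j\ge0$, let $S_j$ be the Fourier multiplier with symbol $\vartheta(2^{-j}\varrho)$, and put $S_j=0$ for $j<0$ and $\Delta_j=S_j-S_{j-1}$. A {\bf cube of generation} $n$ is a translate of $[0,4^{-n})\times[0,2^{-n})^d$.

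\begin{definition}
We denote by $\cB$ the space of tempered distributions $V$ on $\bR^{1+d}$ which vanish for $t$ outside a bounded interval, and for which
$$\|V\|_*:=\sup_{j\ge0}2^{-j}\|\Delta_jV\|_\infty+\sup_{n\ge0}\sup_Q\Big(\frac1{|Q|}\sum_{j\ge n}4^{-j}\int_Q|\Delta_jV|^2\Big)^{1/2}<\infty,$$
where $Q$ runs over the cubes of generation $n$. The same notation is used for vector fields.
\end{definition}

This norm is invariant under translations and time reversal. It does not change if $V$ is regarded as a distribution on $\bR^{1+(d+1)}$ which does not depend on the last variable. Mollification does not increase it, and produces a function with bounded derivatives of all orders.

For $\gamma\in(0,1)$, we also use the subcritical norm
$$[V]_\gamma:=\sum_{j\ge0}2^{(\gamma-1)j}\|\Delta_jV\|_\infty.$$
Let $r=2^{-n}$, $n\ge0$, and $V_r(t,x)=rV(r^2t,rx)$. Then $\Delta_0V_r=(S_nV)_r$, and $\Delta_jV_r=(\Delta_{j+n}V)_r$ for $j\ge1$. Hence
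\begin{equation}\label{scale}
\|V_r\|_*\le2\sum_{j\ge0}2^{-j}\|\Delta_jV_r\|_\infty\le2r^\gamma[V]_\gamma.
\end{equation}

\begin{remark}\label{examples}
{\rm (a) $\cB$ contains the fields of class $L_\infty(BMO^{-1})$ which vanish outside a bounded time interval (Lemma \ref{bmo}).

(b) Let $b=\sigma(x)\dot y(t)$, where $\sigma$ is bounded and measurable, and $y$ is $\lambda$-H\"older continuous and constant on each side of $[0,T]$. Moving the time derivative to the kernel of $\Delta_j$, we get $\|\Delta_jb\|_\infty\le N4^{j(1-\lambda)}\|\sigma\|_\infty\|y\|_{C^\lambda}$. Hence $[b]_\gamma<\infty$ if $\gamma<2\lambda-1$.}
\end{remark}

The {\bf energy space} $\cE$ is the completion of $C_0^\infty(\bR^{1+d})$ in the norm
$$\|u\|_\cE^2=\|u\|^2+\|\nabla u\|^2+\|D_t^{1/2}u\|^2\asymp\sum_{j\ge0}4^j\|\Delta_ju\|^2,$$
where $D_t^{1/2}$ has the symbol $|\tau|^{1/2}$. The form $\langle\partial_tu,v\rangle$ is bounded and antisymmetric on $\cE$. The operator $\cH$ with symbol $i\,{\rm sgn}\,\tau$ preserves $\|u\|$, $\|\nabla u\|$ and $\|u\|_\cE$, and
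\begin{equation}\label{hilbert}
\langle\partial_tu,\cH u\rangle=\|D_t^{1/2}u\|^2,\qquad(u,\cH u)=0.
\end{equation}

\begin{proposition}\label{forms}
Let $V,b\in\cB$ and $\dv b=0$. For all Schwartz functions $u,v$,
\begin{align}
|\langle V,uv\rangle|&\le N\|V\|_*\big(\|u\|_\cE\|v\|+\|u\|\,\|v\|_\cE\big),\label{formV}\\
|\langle b,v\nabla u\rangle|&\le N\|b\|_*\big(\|\nabla u\|\,\|v\|_\cE+\|u\|_\cE\|\nabla v\|\big),\label{formb}
\end{align}
where $N$ depends only on $d$.
\end{proposition}

\pf We use Bony's decomposition $\langle V,fg\rangle=R_V(f,g)+\Pi_V(f,g)+\Pi_V(g,f)$, where
$$R_V(f,g)=\sum_{|k-l|\le3}\langle V,\Delta_kf\,\Delta_lg\rangle,\qquad\Pi_V(f,g)=\sum_{k\ge4}\langle V,\Delta_kf\,S_{k-4}g\rangle.$$
In the first sum, the product has its spectrum in $\{\varrho\le2^{k+5}\}$. So $V$ can be replaced by $S_{k+5}V$, which is bounded by $N2^k\|V\|_*$. In the second sum, the spectrum lies in $\{2^{k-3}\le\varrho\le2^{k+3}\}$, and $V$ can be replaced by $\sum_{|j-k|\le3}\Delta_jV$. The Cauchy--Schwarz inequality gives
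$$|\Pi_V(f,g)|\le N\Big(\sum_k4^k\|\Delta_kf\|^2\Big)^{1/2}\Big(\sum_{|j-k|\le3}4^{-j}\|\Delta_jV\,S_{k-4}g\|^2\Big)^{1/2}.$$
By Lemma \ref{carleson}, we conclude that
\begin{equation}\label{para}
|R_V(f,g)|+|\Pi_V(f,g)|\le N\|V\|_*\|f\|_\cE\|g\|.
\end{equation}
This implies (\ref{formV}).

For (\ref{formb}), take $V=b^i$, $f=v$, $g=D_iu$, and sum over $i$. By (\ref{para}), the first two terms of the decomposition are bounded by $N\|b\|_*\|v\|_\cE\|\nabla u\|$. Since $\langle b,\nabla(\Delta_ku\,S_{k-4}v)\rangle=0$, the third one equals
$$\sum_i\Pi_{b^i}(D_iu,v)=-\sum_i\Pi_{b^i}(u,D_iv).$$
By (\ref{para}) again, this is bounded by $N\|b\|_*\|u\|_\cE\|\nabla v\|$.\epf

Both forms extend by continuity to $\cE\times\cE$. We keep the notation $\langle V,uv\rangle$ for the first, and write $B(u,v)$ for the extension of $\langle b,v\nabla u\rangle$. Since $\dv b=0$, the form $B$ is antisymmetric.

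\section{The Gaussian Bounds}

Throughout this section, $a$ satisfies (\ref{ell}), $b,V\in\cB$, $\dv b=0$ and $\|b\|_*+\|V\|_*\le\Lambda$. We assume in addition that $a,b,V$ are bounded and smooth, with bounded derivatives of all orders. Unless stated otherwise, the constants depend only on $d,\kappa,\Lambda$ and $T$.

Let $Lu=\dv(a\nabla u)+b\cdot\nabla u$, and let $\Gamma$ be the classical fundamental solution of $\partial_tu=Lu$ (see \cite{Fr}). The potential $V$ will be added at the end. The kernel $\Gamma$ is non-negative, it satisfies the Chapman--Kolmogorov equation, and
\begin{equation}\label{nash}
\int\Gamma(t,x;s,y)\,dx=\int\Gamma(t,x;s,y)\,dy=1,\qquad\Gamma(t,x;s,y)\le N(t-s)^{-d/2}.
\end{equation}
The last inequality is Nash's estimate (\cite{Nash}, \cite{FS}). Its proof uses only the two identities and the energy inequality, in which $b$ does not appear.

The {\bf dual coefficients} $a(-t,x)^T$, $-b(-t,x)$, $V(-t,x)$ satisfy the same assumptions, and the corresponding kernel is $\Gamma(-s,y;-t,x)$. Every estimate therefore has a dual version, with the roles of $x$ and $y$ exchanged.

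For $z=(t,x)$, let $X$ be, under $P_z$, the diffusion started from $x$ whose generator at time $r$ is the operator $L$ taken at time $t-r$. Then $X_r$ has the density $\Gamma(t,x;t-r,\cdot)$, and $Z_r=(t-r,X_r)$ is a homogeneous strong Markov process. Its resolvent $G_\lambda F(z)=E_z\int_0^\infty e^{-\lambda r}F(Z_r)dr$ solves $(\partial_t-L+\lambda)G_\lambda F=F$.

\subsection{The upper bound}

We start with the only step in which the norm $\|\cdot\|_*$ is used.

\begin{lemma}\label{resolvent}
There exists $c_0\in(0,1]$ with the following property. Let $\lambda\ge1$ and $\eta\in\bR^d$ satisfy $|\eta|+\|V\|_*\le c_0\sqrt\lambda$. Suppose that $(\partial_t-L-V+\lambda)w=F$ on $\bR^{1+d}$, and that $v=e^{\eta\cdot x}w$, $\nabla v$ and $f=e^{\eta\cdot x}F$ are in $L_2(\bR^{1+d})$. Then
$$\lambda\|v\|+\|v\|_\cE\le N\|f\|.$$
\end{lemma}

\pf The equation shows that $\partial_tv\in L_2(\bR;H_2^{-1})$. Hence $v\in\cE$, and for all $\varphi\in\cE$,
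$$\langle\partial_tv,\varphi\rangle+(a(\nabla v-\eta v),\nabla\varphi+\eta\varphi)+\lambda(v,\varphi)=B(v,\varphi)+\langle V-\eta\cdot b,v\varphi\rangle+(f,\varphi).$$
Let $A^2=\|\nabla v\|^2+\lambda\|v\|^2$, so that $(|\eta|+\|V\|_*)\|v\|\le c_0A$. We first take $\varphi=v$. Since $B(v,v)=0$, (\ref{ell}) and (\ref{formV}) give
\begin{equation}\label{test1}
\tfrac\kappa2A^2\le Nc_0^2A^2+Nc_0A\|v\|_\cE+\|f\|\,\|v\|.
\end{equation}
Next we take $\varphi=\cH v$. By (\ref{hilbert}), (\ref{formV}) and (\ref{formb}),
$$\|D_t^{1/2}v\|^2\le NA^2+NA\|v\|_\cE+\|f\|\,\|v\|.$$
It follows that $\|v\|_\cE^2\le N(A^2+\|f\|\,\|v\|)$. We insert this in (\ref{test1}) and choose $c_0$ small, to get $A^2\le N\|f\|\,\|v\|$. The two estimates follow.\epf

We apply the lemma with $V=0$ and $w=G_\lambda F$, where $F\in C_0^\infty(\bR^{1+d})$. To check its hypothesis, note that $v$ vanishes for large negative $t$ and decays rapidly in $x$ on bounded time intervals. For large $t$ we have $b=0$ and $F=0$, and the usual energy inequality gives
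$$\frac d{dt}\|v(t)\|_{L_2}^2+\kappa\|\nabla v(t)\|_{L_2}^2\le(N|\eta|^2-2\lambda)\|v(t)\|_{L_2}^2\le-\lambda\|v(t)\|_{L_2}^2,$$
after decreasing $c_0$ if necessary. Since $G_\lambda$ has a non-negative kernel, we conclude that for every measurable $F\ge0$,
\begin{equation}\label{gaffney}
\|e^{\eta\cdot x}G_\lambda F\|\le N\lambda^{-1}\|e^{\eta\cdot x}F\|,\qquad\lambda\ge1,\ |\eta|\le c_0\sqrt\lambda.
\end{equation}

This is an estimate on average over the starting point. The next lemma turns it into one which holds for every starting point. In the lemma and in the following proof, $|\cdot|$ is the maximum norm on $\bR^d$. Let
$$\omega(R)=\sup\Big\{P_z\Big(\sup_{r\le\rho^2}|X_r-X_0|>R\rho\Big);\ z\in\bR^{1+d},\ 0<\rho\le1\Big\}.$$

\begin{lemma}\label{exit}
There exists $R_0=R_0(d,\kappa,\Lambda)$ such that $\omega(R_0)\le1/10$.
\end{lemma}

\pf As the coefficients are smooth and bounded, $\omega(R)\to0$ when $R\to\infty$, at a rate which we do not control. It is therefore enough to find $R_0$ such that
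$$R\ge R_0\ \mbox{ and }\ \omega(R)\le1/10\quad\Longrightarrow\quad\omega(R/2)\le1/10.$$
Assume that $\omega(R)\le1/10$. By the strong Markov property, $\omega(2R)\le1/100$. Fix $\rho\le1$. The parabolic change of scale by the factor $\rho$ preserves (\ref{nash}), does not increase $\omega$, and turns (\ref{gaffney}) for $\lambda=\rho^{-2}$ into (\ref{gaffney}) for $\lambda=1$. Hence we may suppose that $\rho=1$. Let $\mathsf e$ be an independent exponential time with mean $1$, and let
$$q=\sup_zP_z(|X_{\mathsf e}-X_0|\ge R/4).$$

{\em Step 1. We show that $q\le1/40$ if $R\ge R_0$.} By translation, it suffices to consider $z=0$. Let $\varepsilon=1/256$, and let $F$ be the indicator of $\{-10\le t\le0,\ |x|\ge R/4\}$. For $r\in[\varepsilon/2,\varepsilon]$, the Markov property at time $r$ gives
$$P_0(|X_{\mathsf e}|\ge R/4)\le P(\mathsf e\notin(\varepsilon,10])+P_0(|X_r|>R/8)+E_0\big[1_{\{|X_r|\le R/8\}}G_1F(Z_r)\big].$$
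The first term is at most $\varepsilon+e^{-10}$. Since $R/8=2R\sqrt\varepsilon$, the second is at most $\omega(2R)$. Their sum is less than $0.014$.

We average the third term over $r$. By (\ref{nash}), the result is at most $N\int_DG_1F$, where $D=[-\varepsilon,0]\times\{|x|\le R/8\}$. Let $F_{i,\pm}$ be the restriction of $F$ to the cone $\{\pm x_i=|x|\}$, and take $\eta=\mp c_0e_i$. Then $e^{\eta\cdot x}=e^{-c_0|x|}$ on this cone, and $e^{-\eta\cdot x}\le e^{c_0R/8}$ on $D$. By (\ref{gaffney}),
$$\int_DG_1F_{i,\pm}\le N|D|^{1/2}e^{c_0R/8}\|e^{\eta\cdot x}F_{i,\pm}\|\le N(1+R)^de^{-c_0R/8}.$$
The $2d$ cones cover $\bR^d$, and the claim follows if $R_0$ is large.

{\em Step 2.} Let $\tau$ be the first time at which $|X_r-X_0|=R/2$. Given the past at $\tau$ and the event $\{\tau<\mathsf e\}$, the time $\mathsf e-\tau$ is again exponential. So $|X_{\mathsf e}-X_\tau|<R/4$ with conditional probability at least $1-q$, and in that case $|X_{\mathsf e}-X_0|\ge R/4$. Thus $(1-q)P_z(\tau<\mathsf e)\le q$, and
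$$P_z(\tau\le1)\le e\,P_z(\tau<\mathsf e)\le e/39<1/10.$$
This proves that $\omega(R/2)\le1/10$.\epf

\begin{proposition}\label{upper}
The upper bound in (\ref{gauss}) holds for $0<t-s\le T$.
\end{proposition}

\pf We chain exit times, as in \cite{BB}. Let $\rho\le1$ and $\tau=\inf\{r;|X_r-X_0|>R_0\rho\}$. By Lemma \ref{exit}, $E_ze^{-\tau/\rho^2}\le1/10+e^{-1}<1/2$ for all $z$. A displacement larger than $\ell$ requires at least $\lfloor\ell/(R_0\rho)\rfloor$ successive exits. The strong Markov property and Chebyshev's inequality give
$$P_z(|X_r-X_0|>\ell)\le e^{r/\rho^2}\,2^{1-\ell/(R_0\rho)}.$$
We choose $\rho=4R_0r/\ell$. Since $(\log2)/4>1/16$, we obtain
\begin{equation}\label{tail}
P_z(|X_r-X_0|>\ell)\le Ne^{-\ell^2/(Nr)},\qquad r\le T.
\end{equation}
If this $\rho$ exceeds $1$, then $\ell^2/r<16R_0^2T$ and (\ref{tail}) is trivial.

Now write $\Gamma(t,x;s,y)=\int\Gamma(t,x;r,x')\Gamma(r,x';s,y)dx'$ with $r=(s+t)/2$. On the set where $|x'-x|\ge|x-y|/2$, we use (\ref{nash}) for the second factor and (\ref{tail}) for the first. On its complement $|x'-y|\ge|x-y|/2$, and we use the dual estimates.\epf

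\subsection{The lower bound and H\"older continuity}

From this point on, we use only the ellipticity of $a$, the properties (\ref{nash}) and the upper bound. We let $B_R$ be the Euclidean ball of radius $R$ centered at $0$.

\begin{proposition}\label{lower}
The lower bound in (\ref{gauss}) holds for $0<t-s\le T$.
\end{proposition}

\pf {\em Step 1.} Suppose that $|x-y|^2\le t-s$. After a change of scale, which preserves the upper bound, we may take $s=0$, $t=1$, $y=0$ and $|x|\le1$. For $r\in I=[1/3,2/3]$, let
$$p(r,x')=\Gamma(r,x';0,0),\qquad q(r,x')=\Gamma(1,x;r,x').$$
By (\ref{nash}) and the upper bound, there are constants $N_1$ and $R$ such that, for $r\in I$, both functions are bounded by $N_1$ and have integral at least $1/2$ over $B_R$. Hence, for some constant $c\in(0,1)$,
\begin{equation}\label{mass}
|\{p(r,\cdot)\ge c\}\cap B_R|\ge c,\qquad r\in I.
\end{equation}
By the upper bound again, we can choose $R'$ such that the weight
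$$\psi(r,x')=\int_{B_{R'}}\Gamma(2/3,x'';r,x')\,dx''$$
is at least $1/2$ on $[1/3,2/3)\times B_R$.

Let $0<\varepsilon<c/2$, $K=\log((N_1+1)/\varepsilon)$ and $h=\log((N_1+1)/(p+\varepsilon))$. On $I\times\bR^d$ we have $0\le h\le K$ and
$$\partial_rh=Lh-a\nabla h\cdot\nabla h.$$
We write Duhamel's formula for $h(2/3,x'')$, starting from time $1/3$, and integrate over $x''\in B_{R'}$. This yields
$$\kappa\int_I\int|\nabla h|^2\psi\,dx'dr\le\int h(1/3,x')\psi(1/3,x')\,dx'\le K|B_{R'}|.$$
The function $(h-\log((N_1+1)/c))_+$ vanishes on the set in (\ref{mass}), and it is at least $\log(c/2\varepsilon)$ where $p\le\varepsilon$. By the Poincar\'e inequality on $B_R$,
$$|\{p\le\varepsilon\}\cap(I\times B_R)|\le\frac{NK}{\log^2(c/2\varepsilon)}.$$
The right-hand side tends to $0$ with $\varepsilon$. By duality, the same estimate holds for $q$. We fix $\varepsilon$ such that $p$ and $q$ both exceed $\varepsilon$ on at least half of $I\times B_R$. Then
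$$\Gamma(1,x;0,0)=3\int_I\int pq\,dx'dr\ge\varepsilon^2|B_R|/2.$$

{\em Step 2.} In general, let $n$ be the least positive integer with $n\ge9|x-y|^2/(t-s)$, and let $\ell^2=(t-s)/n$. Divide $[s,t]$ and the segment $[y,x]$ into $n$ equal parts. In the Chapman--Kolmogorov equation, restrict the intermediate points to the balls of radius $\ell/3$ around the points of the subdivision. Step 1 applies to each factor, and gives $\Gamma(t,x;s,y)\ge N^{-n}\ell^{-d}\ge N^{-n}(t-s)^{-d/2}$.\epf

\begin{lemma}\label{holder}
There exists $\alpha>0$ such that, for every $\tau>0$, $\Gamma$ is $\alpha$-H\"older continuous in all its variables on $\{\tau\le t-s\le T\}$. Its norm is bounded by a constant which may also depend on $\tau$.
\end{lemma}

\pf This is Nash's argument. Let $u$ solve $\partial_tu=Lu$ on $[s,t]\times\bR^d$, with $|u|\le1$ and $\rho_0^2=t-s\le T$. Fix $x$, and let $o(\rho)$ be the oscillation of $u$ on the part of $Q_\rho=[t-\rho^2,t]\times(x+B_\rho)$ where it is defined. We claim that for suitable constants $M\ge2$ and $\alpha\in(0,1)$,
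$$o(M^{-n}\rho_0)\le2M^{-n\alpha}\qquad\mbox{for all integers }n.$$
This is clear for $n\le0$, and we proceed by induction. Let $n\ge1$, $\rho=M^{-n}\rho_0$ and $z_1,z_2\in Q_\rho$. The values $u(z_i)$ are the averages of $u(t-2\rho^2,\cdot)$ with respect to the densities $\Gamma(z_i;t-2\rho^2,\cdot)$. By the lower bound, these two laws can be coupled so that they agree with probability at least $\theta$, for a constant $\theta\in(0,1)$. By the upper bound and the induction hypothesis,
\begin{align*}
o(\rho)&\le(1-\theta)\,o(M\rho)+N\sum_{k\ge1}e^{-M^{2k}/N}o(M^{k+1}\rho)\\
&\le2M^{-n\alpha}\Big[(1-\theta)M^\alpha+N\sum_{k\ge1}M^{k+1}e^{-M^{2k}/N}\Big].
\end{align*}
The bracket is at most $1$ if we first take $M$ large and then $\alpha$ small. This proves the claim. It remains to apply it to $\Gamma(\cdot,\cdot;s,y)$, which is bounded after time $s+\tau/2$, and to the dual kernel, and to halve $\alpha$.\epf

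The potential is now handled by regarding it as a drift in one more space dimension.

\begin{theorem}\label{smooth}
The fundamental solution $\Gamma^V$ of $\partial_tu=Lu+Vu$ satisfies (\ref{gauss}) for $0<t-s\le T$, and the conclusion of Lemma \ref{holder}. Moreover,
\begin{equation}\label{almost1}
\Big|\int\Gamma^V(t,x;s,y)\,dy-1\Big|\le N\sqrt{t-s}.
\end{equation}
\end{theorem}

\pf On $\bR^{d+1}\ni(x,\zeta)$, consider $\tilde L=L+\partial_\zeta^2+V(t,x)\partial_\zeta$. Its drift $(b,V)$ is divergence free and has norm at most $N\Lambda$. The preceding results therefore apply to its kernel $\tilde\Gamma$. If $\partial_tu=Lu+Vu$, then $U=e^{\zeta+t}u$ solves $\partial_tU=\tilde LU$. Consequently,
$$\Gamma^V(t,x;s,y)=\int_\bR e^{\zeta+s-t}\,\tilde\Gamma(t,x,0;s,y,\zeta)\,d\zeta.$$
Integrating the two Gaussian bounds for $\tilde\Gamma$ in $\zeta$, we get (\ref{gauss}). Since $\tilde\Gamma$ has total mass $1$, its upper bound also gives (\ref{almost1}). Finally, an increment of $\tilde\Gamma$ is bounded by the geometric mean of the H\"older bound and the Gaussian bound. This is integrable against $e^\zeta d\zeta$, and gives the H\"older estimate with half the exponent.\epf

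\section{Equations with Distributional Drift}

We now remove the smoothness assumptions.

\begin{definition}\label{solution}
Let $b,V\in\cB$ and $\dv b=0$. A function $u\in C([0,T];L_2)$ is a {\em solution} of (\ref{pde}) if, for every $\chi\in C_0^\infty(0,T)$, the function $v=\chi u$ belongs to $\cE$ and
\begin{equation}\label{weak}
\langle\partial_tv,\varphi\rangle+(a\nabla v,\nabla\varphi)=B(v,\varphi)+\langle V,v\varphi\rangle+(\chi'u,\varphi),\qquad\varphi\in\cE.
\end{equation}
Solutions on other time intervals are defined in the same way.
\end{definition}

By density, it suffices to check (\ref{weak}) for $\varphi\in C_0^\infty(\bR^{1+d})$. If $b$ and $V$ are locally square integrable functions, (\ref{weak}) is the ordinary weak formulation.

\begin{theorem}\label{det}
Let $a$ be measurable and satisfy (\ref{ell}). Let $b,V\in\cB$, $\dv b=0$ and $\|b\|_*+\|V\|_*\le\Lambda$. There exist $N$ and $\alpha>0$, depending only on $d,\kappa,\Lambda,T$, such that the following statements hold.

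(a) For every $u_0\in L_2$, equation (\ref{pde}) has a unique solution with $u(0)=u_0$. It is given by $u(t,x)=\int\Gamma(t,x;0,y)u_0(y)dy$, where $\Gamma$ is a continuous kernel which satisfies the Chapman--Kolmogorov equation and the bounds (\ref{gauss}), for $0\le s<t\le T$.

(b) For every $\tau>0$, $\Gamma$ is $\alpha$-H\"older continuous on $\{t-s\ge\tau\}$, and $u$ is $\alpha$-H\"older continuous on $[\tau,T]\times\bR^d$. The norms are at most $N_\tau$ and $N_\tau\|u_0\|_{L_2}$, where $N_\tau=N(d,\kappa,\Lambda,T,\tau)$.

(c) If $V=0$, then $\|u(t)\|_{L_2}^2+2\int_0^t\int a\nabla u\cdot\nabla u\,dxds=\|u_0\|_{L_2}^2$.

(d) Let $a_n,b_n,V_n$ satisfy the same assumptions, with $a_n\to a$ a.e. and $\|b_n-b\|_*+\|V_n-V\|_*\to0$. Then $\Gamma_n\to\Gamma$ locally uniformly on $\{s<t\}$, and $u_n\to u$ in $C([0,T];L_2)$.
\end{theorem}

\pf {\em Step 1. Existence.} Let $a_n,b_n,V_n$ be the convolutions of the coefficients with a standard mollifier $\phi_n$ on $\bR^{1+d}$. Theorem \ref{smooth} applies to the corresponding kernels $\Gamma_n$, with constants independent of $n$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $\{s<t\}$ to a kernel $\Gamma$. The limit inherits (\ref{gauss}), (\ref{almost1}), the H\"older estimate and the Chapman--Kolmogorov equation.

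Let $u_n$ and $u$ be obtained by applying these kernels to $u_0$. On $[\tau,T]$, they are all dominated by a fixed function in $L_2$, namely the convolution of $|u_0|$ with a Gaussian function. By dominated convergence, $u_n\to u$ in $C([\tau,T];L_2)$. Near $t=0$, (\ref{gauss}) and (\ref{almost1}) give
$$\|u_n(t)-u_0\|_{L_2}\le N\int e^{-|y|^2/N}\|u_0(\cdot+\sqrt t\,y)-u_0\|_{L_2}dy+N\sqrt t\,\|u_0\|_{L_2},$$
which tends to $0$ uniformly in $n$. Hence $u_n\to u$ in $C([0,T];L_2)$, and $u(0)=u_0$.

Fix $\chi$, and let $v_n=\chi u_n$. We apply Lemma \ref{resolvent} with $\eta=0$, $\lambda=1+\Lambda^2/c_0^2$ and $F=(\chi'+\lambda\chi)u_n$. This gives
\begin{equation}\label{Ebound}
\|\chi u_n\|_\cE\le N_\chi\|u_0\|_{L_2}.
\end{equation}
So $v_n\to v=\chi u$ weakly in $\cE$. We pass to the limit in (\ref{weak}), for fixed $\varphi$. Since $a_n\to a$ a.e., only the terms containing $b_n$ and $V_n$ need attention. Denoting by $v^z$ the translate $v(\cdot+z)$, we have
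$$B_n(v_n,\varphi)=\int\phi_n(z)B(v_n^z,\varphi^z)\,dz=B\Big(\int\phi_n(z)v_n^z\,dz,\ \varphi\Big)+o(1),$$
because $\varphi^z\to\varphi$ in $\cE$ as $z\to0$. The function $\int\phi_n(z)v_n^zdz$ converges weakly in $\cE$ to $v$. Hence $B_n(v_n,\varphi)\to B(v,\varphi)$. The term containing $V_n$ is treated in the same way, and $u$ is a solution. The argument applies to any initial time.

{\em Step 2. Uniqueness.} Let $u$ be a solution with $u(0)=0$, and fix $t_1\le T$ and $f\in L_2$. By Step 1, the equation with the dual coefficients has a solution $\tilde u$ on $[-t_1,0]$ with initial value $f$. Let $w(t)=\tilde u(-t)$. For $\chi\in C_0^\infty(0,t_1)$ and $\varphi\in\cE$,
$$-\langle\partial_t(\chi w),\varphi\rangle+(a\nabla\varphi,\nabla(\chi w))=-B(\chi w,\varphi)+\langle V,\chi w\varphi\rangle-(\chi'w,\varphi).$$
We take $\varphi=\chi u$ here and $\varphi=\chi w$ in (\ref{weak}), and subtract. By the antisymmetry of $B$ and of $\langle\partial_t\cdot,\cdot\rangle$, we are left with
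$$\int(\chi^2)'(t)\,(u(t),w(t))_{L_2}\,dt=0.$$
Letting $\chi$ tend to $1_{(0,t_1)}$, we get $(u(t_1),f)_{L_2}=0$. So $u=0$. In particular, the kernel $\Gamma$ does not depend on the subsequence.

{\em Step 3.} For (b), it remains to consider $u$. An increment of $\Gamma(\cdot,\cdot;0,y)$ is bounded in $L_1(dy)$, and is controlled in $L_\infty(dy)$ by the H\"older estimate. It is thus controlled in $L_2(dy)$, with half the exponent. For (c), take $\varphi=v$ in (\ref{weak}) and let $\chi$ increase to $1_{(0,t)}$.

For (d), note that the kernel estimates and (\ref{Ebound}) passed to the limit in Step 1. They hold, uniformly in $n$, for the new sequence. We repeat Step 1, now using Proposition \ref{forms} to see that $B_n(v_n,\varphi)-B(v_n,\varphi)\to0$, and similarly for $V_n$. Step 2 identifies the limit of every subsequence.\epf

\section{The Main Result}

As in \cite{K99} and \cite{Balan}, $H_p^{-m}(l_2)$ denotes the space of sequences $g=(g^k)_k$ of distributions on $\bR^d$ for which the norm $\|\,|(1-\Delta)^{-m/2}g|_{l_2}\|_{L_p}$ is finite. We assume that $\sigma$ and $\nu$ are non-random, and that for some $m\ge0$ and $p\in[2,\infty)$,
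\begin{equation}\label{hyp}
\sigma,\nu\in L_p((0,T);H_p^{-m}(l_2)),\qquad\dv\sigma^k=0,\qquad2\gamma:=2H-1-m-\frac{d+2}p>0.
\end{equation}
Let $\beta^{k,n}$ be the piecewise linear interpolation of $\beta^k$ on the partition of $[0,T]$ into $n$ equal intervals. The Wong--Zakai approximation of (\ref{spde}) is equation (\ref{pde}) with the coefficients
$$b_n=1_{(0,T)}\sum_{k\le n}\sigma^k\dot\beta^{k,n},\qquad V_n=1_{(0,T)}\sum_{k\le n}\nu^k\dot\beta^{k,n}.$$

\begin{lemma}\label{noise}
Under (\ref{hyp}), there exist random $b,V\in\cB$ such that $\dv b=0$ and $E[b_n-b]_\gamma^p+E[V_n-V]_\gamma^p\to0$. The variables $[b]_\gamma$ and $[V]_\gamma$ have moments of all orders. For every test function $\varphi$,
$$\langle V,\varphi\rangle=\sum_k\int_0^T\langle\nu^k(t),\varphi(t)\rangle\,d\beta_t^k\quad a.s.,$$
and the same formula relates $b$ to $\sigma$.
\end{lemma}

\pf We consider $V$; the components of $b$ are treated identically. Let $Y=L_{1/H}((0,T);l_2)$. For $h\in Y$, the Wiener integral $I(h)=\sum_k\int_0^Th^kd\beta^k$ is Gaussian, and $E|I(h)|^2\le N\|h\|_Y^2$ (see \cite{MMV} and Section 2 of \cite{Balan}). Hence $E|I(h)|^p\le N\|h\|_Y^p$. Let $A_n$ be the operator which averages $h$ over the intervals of the partition and deletes the components with $k>n$. It is a contraction of $Y$, and $A_nh\to h$ in $Y$.

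If $\psi_j$ is the kernel of $\Delta_j$, then
$$\Delta_jV_n(t,x)=I(A_nh_{j,t,x}),\qquad h_{j,t,x}(r)=\big(\psi_j(t-r,\cdot)*\nu(r)\big)(x).$$
By scaling, the $L_1(\bR^d)$-norm of $(1-\Delta)^{m/2}\psi_j(t,\cdot)$ is at most $k_j(t):=N2^{jm}4^j(1+4^j|t|)^{-2}$. We use Minkowski's inequality in $x$ (note that $pH\ge1$), and then Young's inequality in $t$:
\begin{align*}
\iint\|h_{j,t,x}\|_Y^p\,dxdt&\le\int\Big(\int_0^T\big(k_j(t-r)\|\nu(r)\|_{H_p^{-m}(l_2)}\big)^{1/H}dr\Big)^{pH}dt\\
&\le N2^{jp(m+2-2H)}\int_0^T\|\nu(r)\|_{H_p^{-m}(l_2)}^pdr.
\end{align*}
By dominated convergence, $(\Delta_jV_n)_n$ is a Cauchy sequence in $L_p(\Omega\times\bR^{1+d})$, and its norm there is at most $N2^{j(m+2-2H)}$. Bernstein's inequality states that $\|\Delta_jf\|_\infty\le N2^{j(d+2)/p}\|\Delta_jf\|_{L_p(\bR^{1+d})}$. Consequently, the $j$-th term of the series defining $[V_n]_\gamma$ has $L_p(\Omega)$-norm at most $N2^{-j\gamma}$, uniformly in $n$. It follows that $E[V_n-V_{n'}]_\gamma^p\to0$ as $n,n'\to\infty$.

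Let $V$ be the limit. The formula for $\langle V,\varphi\rangle$ follows from $I(A_nh)\to I(h)$, and the support and the divergence are preserved in the limit. The higher moments are finite by Fernique's theorem.\epf

A {\bf solution of (\ref{spde})} is a solution of (\ref{pde}) with these $b$ and $V$, in the sense of Definition \ref{solution}. We can now state the principal theorem of the article.

\begin{theorem}\label{main}
Let $H\in(1/2,1)$ and assume (\ref{hyp}). There exist an event $\Omega_0$ of probability one and a random variable $\rho\in(0,1]$, with $E\rho^{-q}<\infty$ for all $q$, such that the following holds on $\Omega_0$, for every measurable $a$ satisfying (\ref{ell}) and every $u_0\in L_2$.

(a) Equation (\ref{spde}) has a unique solution with $u(0)=u_0$, and $u(t,x)=\int\Gamma(t,x;0,y)u_0(y)dy$.

(b) The kernel $\Gamma$ satisfies (\ref{gauss}) for all $0\le s<t\le T$, with a random constant. For $t-s\le\rho^2$, it satisfies (\ref{gauss}) with a non-random constant $N=N(d,\kappa)$.

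(c) For every $\tau>0$, $u\in C^\alpha([\tau,T]\times\bR^d)$, where $\alpha=\alpha(d,\kappa)>0$ is non-random.

\noindent Moreover, let $a$ and $u_0$ be random, with an arbitrary measurable dependence on the noise. Then the Wong--Zakai approximations $u_n$ converge to $u$ in $C([0,T];L_2)$, and their kernels converge to $\Gamma$ locally uniformly on $\{s<t\}$, in probability.
\end{theorem}

\pf Let $\Omega_0$ be the event on which $[b]_\gamma+[V]_\gamma<\infty$. By (\ref{scale}) with $r=1$, Theorem \ref{det} applies on $\Omega_0$. This gives (a) and the first part of (b).

Let $\rho$ be the largest number of the form $2^{-n}$, $n\ge0$, such that $2\rho^\gamma([b]_\gamma+[V]_\gamma)\le1$. By Lemma \ref{noise}, $\rho^{-1}$ has moments of all orders. The function $u(\rho^2t,\rho x)$ solves (\ref{pde}) with the drift $b_\rho$, the potential $\rho V_\rho$, and a matrix which still satisfies (\ref{ell}). By (\ref{scale}), $\|b_\rho\|_*+\|\rho V_\rho\|_*\le1$. We apply Theorem \ref{det} to this equation with $\Lambda=1$, on time intervals of length at most $1$. The constants now depend only on $d$ and $\kappa$. Scaling back, we obtain the second part of (b). We also obtain (c), by covering $[\tau,T]$ with finitely many such intervals.

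If $a$ and $u_0$ are random, then $u$ and $\Gamma$ are measurable in $\omega$, being limits of the solutions with mollified coefficients. By Lemma \ref{noise}, every subsequence has a further subsequence along which $\|b_n-b\|_*+\|V_n-V\|_*\to0$ a.s. The last assertion follows from Theorem \ref{det}.(d).\epf

\begin{remark}\label{finite}
{\rm For finitely many fields which do not depend on $t$, no decay in $x$ is needed. The theorem holds, with the same proof, if $\sigma^k$ and $\nu^k$ are merely bounded and measurable and $\dv\sigma^k=0$. Indeed, $\beta^{k,n}\to\beta^k$ in $C^\lambda$ for every $\lambda<H$, so that Remark \ref{examples}.(b) can replace Lemma \ref{noise}.}
\end{remark}

\begin{remark}
{\rm The condition $H>1/2$ cannot be relaxed. For $du=u_{xx}dt+u_x\circ d\beta_t$, the kernel is the heat kernel evaluated at $x-y+\beta_t-\beta_s$. The upper bound in (\ref{gauss}) then forces $\beta$ to be $1/2$-H\"older continuous, and this fails a.s. if $H\le1/2$.}
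\end{remark}

\section{Fields with Non-Zero Divergence}

We conclude by showing that the situation is different without incompressibility, and that the value $H=3/4$ then plays a special role. In this section, $\nu=0$.

Consider a sequence of divergence free fields $\sigma_n(x)$ bounded by $1$, driven by any piecewise linear interpolations of one fBm. By Remark \ref{examples}.(b) and Theorem \ref{det}, the lower bound in (\ref{gauss}) holds a.s., uniformly in $n$. For general fields this is false, even if $a$ is the identity matrix.

\begin{proposition}\label{counter}
Let $1/2<H<3/4$, $d=2$, $T=1$ and $\sigma_n(x)=(-\sin nx_1,\cos nx_1)$. Let $v_n$ be the derivative of the interpolation of a fBm on $n^2$ equal intervals. If $u_n$ solves $\partial_tu=\Delta u+v_n(t)\sigma_n\cdot\nabla u$ with initial condition $u_0\in C_0^\infty$, then $u_n(1,0)\to0$ in probability.
\end{proposition}

\pf Let $w$ be a planar Brownian motion, independent of the fBm. Then $u_n(1,0)=E^wu_0(X_1)$, where $dX_r=v_n(1-r)\sigma_n(X_r)dr+\sqrt2\,dw_r$ and $X_0=0$. It suffices to prove that the second coordinate $X_1^{(2)}$ tends to infinity in probability.

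For $s\le n^2$, let $\theta_s=nX^{(1)}_{s/n^2}$ and $f_s=v_n(1-s/n^2)/n$. Then $f_s=\epsilon\,\xi_{\lceil s\rceil}$, where $\epsilon=n^{1-2H}$ and $(\xi_i)_i$ is distributed as the sequence of unit increments of a fBm. For a Brownian motion $\tilde w$,
$$d\theta_s=-f_s\sin\theta_s\,ds+\sqrt2\,d\tilde w_s,\qquad X_1^{(2)}=\frac1n\int_0^{n^2}f_s\cos\theta_s\,ds+\sqrt2\,w_1^{(2)}.$$
We condition on the fBm. For $l=1,2$ and a bounded function $g$, let $g^{[l]}_s=\int_s^{n^2}e^{l^2(s-r)}g_rdr$. It\^o's formula for $g^{[l]}_s\cos l\theta_s$ gives
$$\int_0^{n^2}g\cos l\theta\,ds=g^{[l]}_0+l\int_0^{n^2}g^{[l]}f\sin\theta\sin l\theta\,ds-\sqrt2\,l\int_0^{n^2}g^{[l]}\sin l\theta\,d\tilde w.$$
We use this first with $l=1$ and $g=f$. We then write $\sin^2\theta=(1-\cos2\theta)/2$, and use it again with $l=2$ and $g=ff^{[1]}$. The variables $f_s$ and $f^{[1]}_s$ are $O(\epsilon)$ in every $L_q(\Omega)$, uniformly in $s$. Hence
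$$\int_0^{n^2}f\cos\theta\,ds=\frac12\int_0^{n^2}ff^{[1]}ds+O(\epsilon n+\epsilon^3n^2)\quad\mbox{in }L_1(\Omega).$$
Since $f=f^{[1]}-(f^{[1]})'$ and $f^{[1]}_{n^2}=0$, we have $\int ff^{[1]}\ge\int(f^{[1]})^2$. On the $i$-th unit interval, $f^{[1]}_s$ has the form $\epsilon\xi_i+C_ie^s$. Its square therefore has integral at least $c\epsilon^2\xi_i^2$ there, for an absolute constant $c>0$. Finally, $n^{-2}\sum_{i\le n^2}\xi_i^2\to1$ in probability. Thus $X_1^{(2)}\ge c\epsilon^2n/4$ with probability tending to one, as $\epsilon\to0$ and $\epsilon^2n=n^{3-4H}\to\infty$.\epf

For $H>3/4$ and non-random coefficients, the approximations do converge. The proof rests on the absolute continuity phenomenon found by Cheridito \cite{Ch}.

\begin{proposition}
Let $H>3/4$. Let $a$ satisfy (\ref{ell}), and let $\sigma^1,\dots,\sigma^K$ be bounded measurable fields on $(0,T)\times\bR^d$, all non-random. For $u_0\in L_2\cap L_\infty$, the weak solutions $u_n$ of $\partial_tu=\dv(a\nabla u)+\sum_k\dot\beta^{k,n}\sigma^k\cdot\nabla u$ converge in probability in $C([0,T];L_2(B_R))$, for every $R$.
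\end{proposition}

\pf Choose $\mu>0$ such that $\mu^2\sum_k|\sigma^k|^2\le\kappa$, and let $w$ be an independent $K$-dimensional Brownian motion. The It\^o equation
$$dv=\dv(a\nabla v)dt+\mu\sum_k\sigma^k\cdot\nabla v\,dw^k,\qquad v(0)=u_0,$$
is strictly parabolic. It has a unique solution $\Phi(w)$, which is a Borel function of the path $w$ \cite{KR}, and $|\Phi|\le\|u_0\|_\infty$ by the maximum principle \cite{K07}. If $y$ is a Lipschitz path, the Cameron--Martin theorem shows that $\Phi(w+y/\mu)$ solves the same equation with the additional drift $\sum_k\dot y^k\sigma^k\cdot\nabla v$. Taking the expectation in $w$, we find that
$$u_n=E^w\Phi(w+\beta^{(n)}/\mu),\qquad\beta^{(n)}=(\beta^{k,n})_{k\le K}.$$

The law of $w+\beta^{(n)}/\mu$ has a density with respect to the Wiener measure. Its relative entropy is $\frac12\sum_j(s_j-\log(1+s_j))\le\frac14\sum_js_j^2$, where $s_j$ are the eigenvalues of the covariance operator of $\dot\beta^{(n)}/\mu$ in $L_2((0,T);\bR^K)$. This operator is a compression of the one with kernel $\mu^{-2}H(2H-1)|t-s|^{2H-2}$, which is Hilbert--Schmidt since $H>3/4$. The entropies are thus bounded, and the densities are uniformly integrable.

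We approximate $\Phi$, in Wiener measure, by uniformly bounded continuous maps $\Phi_j$ with values in $C([0,T];L_2(B_R))$. By uniform integrability,
$$\lim_{j\to\infty}\sup_nE\|(\Phi-\Phi_j)(w+\beta^{(n)}/\mu)\|_{C([0,T];L_2(B_R))}=0.$$
Since $\beta^{(n)}$ converges uniformly, $\Phi_j(w+\beta^{(n)}/\mu)$ converges for each $j$. Hence $(u_n)_n$ is a Cauchy sequence in $L_1(\Omega;C([0,T];L_2(B_R)))$.\epf

We do not know what happens at $H=3/4$, nor whether (\ref{gauss}) holds in the setting of the last proposition.

\appendix
\section{Two Carleson Measure Estimates}

The first lemma is the parabolic form of Carleson's embedding theorem (see Chapters II and IV of \cite{St} for the classical one).

\begin{lemma}\label{carleson}
For $V\in\cB$, $g\in L_2(\bR^{1+d})$ and $|i|\le7$,
$$\sum_{j\ge0}4^{-j}\|\Delta_jV\,S_{j+i}g\|^2\le N\|V\|_*^2\|g\|^2.$$
\end{lemma}

\pf Consider the nested partitions of $\bR^{1+d}$ into dyadic cubes of generation $j\ge0$. For such a cube $Q$, let $\mu_Q=4^{-j}\int_Q|\Delta_jV|^2$ and $m_Q=\inf_QMg$, where $M$ is the parabolic Hardy--Littlewood maximal operator. The kernel of $S_0$ is a Schwartz function, and therefore $|S_{j+i}g|\le Nm_Q$ on $Q$. By the definition of the norm, $\sum_{Q'\subset Q}\mu_{Q'}\le\|V\|_*^2|Q|$. Grouping the cubes with $m_Q>\lambda$ under the maximal ones, we get
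$$\sum_{Q:\,m_Q>\lambda}\mu_Q\le\|V\|_*^2\,|\{Mg>\lambda\}|.$$
Integration against $2\lambda\,d\lambda$ gives $\sum_Q\mu_Qm_Q^2\le\|V\|_*^2\|Mg\|^2\le N\|V\|_*^2\|g\|^2$.\epf

The second lemma is needed only for the comparison with earlier work.

\begin{lemma}\label{bmo}
If $V=D_iA$ and $\|A(t,\cdot)\|_{BMO(\bR^d)}\le1$ for a.e. $t$, then $\|V\|_*\le N$.
\end{lemma}

\pf We have
$$2^{-j}\Delta_jV(t,x)=\int_\bR\big(k_{r,j}*A(t-4^{-j}r,\cdot)\big)(x)\,dr,\qquad k_{r,j}(x)=2^{jd}k(r,2^jx),$$
where $k$ is one of two fixed Schwartz functions (according as $j=0$ or $j\ge1$), and $\int k(r,x)dx=0$. Let $\|g\|_{BMO}\le1$, and let $C\subset\bR^d$ be a cube of side $2^{-n}$. The Fefferman--Stein estimates (Chapter IV of \cite{St}) give
$$\|k_{r,j}*g\|_\infty\le N(1+|r|)^{-3},\qquad\sum_{j\ge n}\int_C|k_{r,j}*g|^2dx\le N(1+|r|)^{-6}|C|.$$
The first bound controls the first term of $\|V\|_*$. If $t$ ranges over an interval of length $4^{-n}$ and $j\ge n$, then $t-4^{-j}r$ stays in a fixed interval of length $(1+|r|)4^{-n}$. By Minkowski's inequality in $r$, the second term of $\|V\|_*$ is at most $N\int(1+|r|)^{-5/2}dr$.\epf

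\end{document}
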